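# The depth-three complexity of Inner Product beyond bottom fan-in two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gurumukhani, Kleber, Paturi, Rosin and Talebanfard showed that Inner Product on $2n$ bits is an OR of $\mathrm{poly}(n)(9/5)^n$ 2-CNFs, matching a lower bound of Göös, Guan and Mosnoi. They left open bottom fan-in $k\ge3$, including any nontrivial lower bound. We show that the optimal number of $k$-CNFs is $2^{(2+o(1))n/k}$ when $k\to\infty$ and $k=o(n)$. With no restriction on fan-in, we show that the optimal number of gates is $2^{\sqrt{n\log_2 3}}$, up to a factor $O(n^{1/4})$. For $k=3$ we narrow the exponent to the interval $[4/9,1/2]$. For $k=2$ we sharpen the upper bound to $O(n(9/5)^n)$, with a short proof that needs no computer.

## 1. Introduction

Let $\mathrm{IP}_n(x,y)=x_1y_1\oplus\cdots\oplus x_ny_n$. Write $\mathrm{size}_k(f)$ for the least number of $k$-CNFs whose OR is $f$. Write $\mathrm{size}(f)$ for the least number of gates in an OR-AND-OR circuit for $f$, with literals as inputs and no bound on fan-in or fan-out. We use $\log=\log_2$ and put
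$$\alpha_k=\limsup_{n\to\infty}\tfrac1n\log \mathrm{size}_k(\mathrm{IP}_n).$$

### Previous results

*Fan-in two.* Göös, Guan and Mosnoi [GGM] proved $\alpha_2\ge\log(9/5)$. The main theorem of Gurumukhani et al. [GKPRT] is $\mathrm{size}_2(\mathrm{IP}_n)\le \mathrm{poly}(n)(9/5)^n$. Their proof is computer-assisted. The polynomial is unspecified, and the covering step alone contributes a factor of order $n^3$.

*Larger fan-in.* Golovnev, Kulikov and Williams [GKW] proved $\alpha_3\le\frac12\log3$, and Amano [A] improved this to $\alpha_3\le0.692$. Splitting the input into groups gives $\alpha_k\le1/\lfloor k/2\rfloor$. The parity bound of Paturi, Pudlák and Zane [PPZ] gives $\alpha_k\ge1/k$. Applying their coding lemma directly to $\mathrm{IP}_n$ gives slightly more, namely $2\log\frac{1+2^{1/k}}2=\frac1k+O(k^{-2})$, which is $0.352\ldots$ for $k=3$. The paper [GKPRT] asks for the complexity at each $k\ge3$, for an argument that scales with $k$, and for a nontrivial lower bound.

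*Unrestricted fan-in.* The best lower bound I know of is $\Omega(n^{1/4}2^{\sqrt n})$, inherited from parity [PPZ]. The standard grouping construction gives $2^{O(\sqrt n)}$. In particular, the recent $2^{\omega(\sqrt n)}$ lower bounds for other functions (see [LZ]) do not apply to Inner Product.

### New results

**Theorem 1.** For all $n\ge1$ and $k\ge3$,
$$\tfrac14\,2^{\lambda_kn}\le \mathrm{size}_k(\mathrm{IP}_n)\le2^{\lceil n/\lfloor k/2\rfloor\rceil},\qquad \lambda_k=\max\Big\{\frac4{3k},\ \frac2{(\sqrt k+\sqrt2)^2}\Big\}.$$
In particular $k\alpha_k\to2$, and $\mathrm{size}_k(\mathrm{IP}_n)=2^{(2+o(1))n/k}$ whenever $k\to\infty$ and $k=o(n)$.

**Theorem 2.**
$$\Omega\big(2^{\sqrt{n\log3}}\big)\le\mathrm{size}(\mathrm{IP}_n)\le O\big(n^{1/4}\,2^{\sqrt{n\log3}}\big).$$
The same bounds hold for $\neg\mathrm{IP}_n$, and hence for AND-OR-AND circuits computing $\mathrm{IP}_n$.

**Theorem 3.** $\mathrm{size}_2(\mathrm{IP}_n)=O(n(9/5)^n)$ and $\mathrm{size}_3(\mathrm{IP}_n)=O(n2^{n/2})$.

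In Theorems 1 and 2 the lower bounds are the new part. The upper bounds come from the standard construction.

| Bottom fan-in | Previously | This paper |
|---|---|---|
| $2$ | at most $\mathrm{poly}(n)(9/5)^n$ | $O(n(9/5)^n)$ |
| $3$ | $0.352\le\alpha_3\le0.692$ | $4/9\le\alpha_3\le1/2$ |
| $k\to\infty$ | $1\le k\alpha_k\le2+o(1)$ | $k\alpha_k=2+o(1)$ |
| unrestricted | between $\Omega(n^{1/4}2^{\sqrt n})$ and $2^{O(\sqrt n)}$ | $2^{\sqrt{n\log3}}$, up to $O(n^{1/4})$ |

The exact value of $\alpha_k$ for a fixed $k\ge3$ remains open.

### Method

The lower bounds come from one inequality, Proposition 5. It bounds the probability, under a biased product distribution, of a $k$-CNF all of whose solutions are isolated.

Start from an arbitrary assignment and repeatedly flip a random variable of a falsified clause. This sends the probability mass of that assignment to nearby solutions. The mass that a solution $T$ receives is bounded below by its own mass times the independence polynomial of a hypergraph. The edges of this hypergraph record the solutions adjacent to $T$. A second use of the same walk shows that these hypergraphs are sparse on average, so their independence polynomials are large. The total mass is one, so the solutions must have small measure.

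## 2. Independence polynomials of hypergraphs

Let $H$ be a finite hypergraph whose edges have size at least two. Repeated edges are allowed. Give each vertex $v$ an *activity* $t_v\ge0$, and put $t(U)=\prod_{v\in U}t_v$. A set is *independent* if it contains no edge. Define
$$Z(H)=\sum_{U\text{ independent}}t(U),\qquad s_v=t_v+\sum_{e\ni v}t(e\setminus v).$$
We call $s_v$ the *load* of $v$.

For $s\ge0$ let
$$g(s)=\frac{\ln(1+s)}s=\int_0^1\frac{d\xi}{1+s\xi},\qquad h=-g'.$$
The function $g$ is positive, decreasing and convex. Direct computation gives
$$(1+s)g(s)=\int_0^1\frac{1+s}{1+s\xi}\,d\xi,\qquad(1+s)h(s)=\int_0^1\frac{1-\xi}{1+s\xi}\,d\xi. \tag{1}$$
So $(1+s)g(s)$ is increasing and $(1+s)h(s)$ is decreasing.

**Lemma 4.** $\ln Z(H)\ge\Psi(H):=\sum_vt_v\,g(s_v)$.

For graphs with equal activities, this is a theorem of Sah, Sawhney, Stoner and Zhao [SSSZ, Theorem 1.7]. We follow their strategy of removing a vertex of maximum degree. Lee and Seo [LS] give a different multivariate extension for graphs.

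*Proof.* We use induction on the number of vertices, the empty case being trivial. Deleting a vertex of activity zero, together with its edges, changes neither side. So assume that all activities are positive.

Choose a vertex $w$ of maximum load. Put $s=s_w$, $t=t_w$ and $p=t/(1+s)\in(0,1)$. Let $N$ be the set of $u$ such that $\{u,w\}$ is an edge, and let $W$ be the set of vertices outside $N\cup\{w\}$. Define two hypergraphs:

- $H_0$ is obtained by deleting $w$ and all edges containing it.
- $H_1$ has vertex set $W$, and has an edge $e\setminus w$ for each edge $e$ of $H$ disjoint from $N$.

The edges of both have size at least two, and $Z(H)=Z(H_0)+tZ(H_1)$. By concavity of the logarithm and the induction hypothesis,
$$\begin{aligned}\ln Z(H)&\ge(1-p)\ln\frac{Z(H_0)}{1-p}+p\ln\frac{tZ(H_1)}p\\&\ge(1-p)\Psi(H_0)+p\Psi(H_1)+\ln(1+s)-(1-p)\ln(1+s-t).\end{aligned}\tag{2}$$
We now bound the contribution of each vertex to $(1-p)\Psi(H_0)+p\Psi(H_1)$.

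*Vertices $u\in W$.* Put $c_u=\sum_{e\supseteq\{u,w\}}t(e\setminus u)$. The load of $u$ is $s_u-c_u$ in $H_0$, and at most $s_u-c_u+c_u/t$ in $H_1$. Since $p\le t$, the average of these loads with weights $1-p$ and $p$ is at most $s_u$. As $g$ is convex and decreasing, $u$ contributes at least $t_ug(s_u)$.

*Vertices $u\in N$.* Here $t\le s_u\le s$, and the load of $u$ in $H_0$ is at most $s_u-t$. So $u$ contributes at least $t_u\big(g(s_u)+\varphi(s_u)\big)$, where
$$\varphi(r)=(1-p)g(r-t)-g(r).$$
For $t\le r\le s$, the monotonicity in (1) gives
$$\varphi'(r)=h(r)-(1-p)h(r-t)\le h(r-t)\Big(\frac{1+r-t}{1+r}-\frac{1+s-t}{1+s}\Big)\le0$$
and
$$(1+s)\varphi(s)=(1+s-t)g(s-t)-(1+s)g(s)\le0.$$
Since $\sum_{u\in N}t_u\le s-t$, it follows that
$$\sum_{u\in N}t_u\varphi(s_u)\ge(s-t)\varphi(s)=(1-p)\ln(1+s-t)-(s-t)g(s).$$

Substituting both estimates in (2),
$$\ln Z(H)\ge\Psi(H)-tg(s)-(s-t)g(s)+\ln(1+s)=\Psi(H).\qquad\square$$

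We will use the tangent lines of $g$. For any $s_0\ge1$, convexity gives
$$g(s)\ge c-\beta s\quad(s\ge0),\qquad\text{where }\beta=h(s_0)>0,\quad c=g(s_0)+s_0h(s_0)>0.\tag{3}$$
At $s_0=1$ the constants are $\beta_1=\ln2-\frac12$ and $c_1=2\ln2-\frac12<0.887$. Since $dc/ds_0=-s_0g''(s_0)\le0$, we always have $c\le c_1$.

## 3. Isolated solutions under product measures

Fix an alphabet $\Gamma\subseteq\{0,1\}^d$ and let $\Omega=\Gamma^n$. A point $T\in\Omega$ is an assignment to $dn$ variables, divided into *blocks* $T_1,\dots,T_n$. For a set $U$ of variables, $T\oplus U$ denotes $T$ with those variables flipped. Write $a\sim b$ if $a,b\in\Gamma$ differ in exactly one bit.

Fix $k\ge1$, and choose a number $t(b,a)\ge0$ for each ordered pair $b\sim a$. Put
$$\tau(b)=\sum_{a\sim b}t(b,a),\qquad\deg(a)=\#\{b\sim a:\ t(b,a)>0\}.$$
Call a positive function $\omega$ on $\Gamma$ *feasible* if
$$\omega(b)\,t(b,a)\le\omega(a)/k\qquad\text{for all }b\sim a.$$
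We extend such functions to $\Omega$ by $\omega(T)=\prod_i\omega(T_i)$, and to subsets of $\Omega$ by summation.

**Proposition 5.** Let $F$ be the set of points of $\Omega$ that satisfy a given $k$-CNF. Suppose that no two points of $F$ differ in exactly one variable. Let $c,\beta$ be as in (3), and let $A:\Gamma\to\mathbb R$ satisfy
$$A(b)\le\tau(b)\big(c-\beta\tau(b)\big)-\beta\,\frac{k-1}{k^2}\deg(b)\qquad(b\in\Gamma).\tag{4}$$
Let $\pi$ be a probability distribution on $\Gamma$ such that both $\pi$ and $\pi e^{-A}$ are feasible. Then
$$\pi(F)\le\Big(\sum_{b\in\Gamma}\pi(b)e^{-A(b)}\Big)^n.$$

*Proof.* **Step 1: a hypergraph at each solution.** Fix $T\in F$. The vertices of $H_T$ are the variables $v$ with $T\oplus v\in\Omega$. If flipping $v$ changes its block from $b$ to $a$, then $v$ has activity $t(b,a)$. Write $t_T(U)$ for the product of the activities in $U$.

Call a set $U$ of vertices *scattered* if it has at most one vertex in each block. In that case $T\oplus U\in\Omega$, and every feasible $\omega$ satisfies
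$$\omega(T)\,t_T(U)\le\omega(T\oplus U)\,k^{-|U|}.\tag{5}$$

The hypergraph $H_T$ has two kinds of edges:

- all pairs of vertices in a common block;
- the family $E_T$ of inclusion-minimal nonempty scattered sets $e$ with $T\oplus e\in F$.

By hypothesis, every member of $E_T$ has size at least two. A set $U$ is independent exactly when it is scattered and $T\oplus U'\notin F$ for every nonempty $U'\subseteq U$.

**Step 2: branching on a falsified clause.** Let $\Delta(S,T)$ be the set of variables on which $S$ and $T$ differ. For $S\in\Omega$ put
$$M(S)=\{T\in F:\ \Delta(S,T)\text{ is an independent set of }H_T\}.$$
We claim that
$$\sum_{T\in M(S)}k^{-|\Delta(S,T)|}\le1.\tag{6}$$
This is the classical branching argument for $k$-CNFs, as in [D+].

If $S\in F$, then $M(S)=\{S\}$. Otherwise fix a clause falsified by $S$. Every $T\in M(S)$ differs from $S$ on some variable $u$ of this clause. Subsets of independent sets are independent, so $S\oplus u\in\Omega$ and $T\in M(S\oplus u)$, at distance one less. There are at most $k$ choices of $u$. Induction on $j$, simultaneously for all $S$, therefore shows that the terms of (6) with $|\Delta(S,T)|\le j$ sum to at most $1$. This proves (6).

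Next let $S\in F$ and $S'=S\oplus v\in\Omega$. Then $S'\notin F$. A clause falsified by $S'$ is satisfied by $S$, so it involves $v$. Branching on its at most $k-1$ other variables and applying (6) gives
$$\sum_{T\in M(S'):\ v\notin\Delta(S',T)}k^{-|\Delta(S',T)|}\le\frac{k-1}k.\tag{7}$$

**Step 3: an upper bound on the independence polynomials.** For feasible $\omega$, (5) and (6) give
$$\sum_{T\in F}\omega(T)Z(H_T)\le\sum_{S\in\Omega}\omega(S)\sum_{T\in M(S)}k^{-|\Delta(S,T)|}\le\Big(\sum_{b\in\Gamma}\omega(b)\Big)^n.\tag{8}$$

**Step 4: the hypergraphs are sparse on average.** Put
$$B(T)=\sum_{e\in E_T}|e|\,t_T(e),\qquad D(T)=\frac{k-1}{k^2}\sum_{i=1}^n\deg(T_i).$$
We claim that
$$\sum_{T\in F}\pi(T)B(T)\le\sum_{S\in F}\pi(S)D(S).\tag{9}$$
The left side is the sum of $\pi(T)t_T(e)$ over triples $(T,e,v)$ with $v\in e\in E_T$ and $t_T(e)>0$. Given such a triple, put $S=T\oplus e\in F$ and $S'=S\oplus v$.

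By minimality of $e$, the set $\Delta(S',T)=e\setminus v$ is independent in $H_T$. So $T$ occurs in the sum (7) for this $S$ and $v$. By (5), the triple contributes at most $\pi(S)\,k^{-1}k^{-|\Delta(S',T)|}$.

The triple is determined by $(S,v,T)$. For fixed $S$, the condition $t_T(e)>0$ leaves at most $\sum_i\deg(S_i)$ choices of $v$. Summing with (7) proves (9).

**Step 5: conclusion.** A vertex $v$ of $H_T$ in block $i$ has load $\tau(T_i)+\sum_{v\in e\in E_T}t_T(e\setminus v)$. Lemma 4, (3) and (4) give
$$\ln Z(H_T)\ge\sum_i\tau(T_i)\big(c-\beta\tau(T_i)\big)-\beta B(T)\ge\sum_iA(T_i)+\beta\big(D(T)-B(T)\big).$$
Take $\omega=\pi e^{-A}$ and use $e^u\ge1+u$. Then
$$\omega(T)Z(H_T)\ge\pi(T)\big(1+\beta(D(T)-B(T))\big).$$
Sum over $T\in F$. By (9) the right side sums to at least $\pi(F)$, and (8) bounds the left side. $\square$

As a check, take $\Gamma=\{0,1\}$, uniform $\pi$, $t\equiv1/k$ and $s_0=1$. Then $A\equiv(\ln2)/k$ is allowed. We recover the bound $\pi(F)\le2^{-n/k}$ of [PPZ], which is tight for parity.

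## 4. Bounded bottom fan-in: proof of Theorem 1

For the upper bound, split the $n$ pairs $(x_i,y_i)$ into groups of at most $\lfloor k/2\rfloor$ pairs. Prescribing the inner product of every group is a $k$-CNF. Take the OR over all prescriptions of odd parity.

For the lower bound, let the blocks be the pairs $(x_i,y_i)$ and let $\Gamma=\{11,10,01\}$. Every single-variable flip that stays inside $\Omega$ changes $\mathrm{IP}_n$. So Proposition 5 applies to every CNF in a circuit for $\mathrm{IP}_n$. We use it with two distributions.

### The exponent $4/(3k)$

Let $\pi(11)=\frac25$ and $\pi(10)=\pi(01)=\frac3{10}$. Put $t(b,a)=\pi(a)/(k\pi(b))$, so that $\pi$ is feasible. Then
$$\tau(11)=\tfrac3{2k},\quad\deg(11)=2,\qquad\tau(10)=\tau(01)=\tfrac4{3k},\quad\deg(10)=\deg(01)=1.$$
Take $s_0=1$. For $k\ge3$, the right side of (4) multiplied by $k$ equals
$$\ln2+\frac14-\frac{\beta_1}{4k}>0.926\quad\text{for }b=11,\qquad\frac53\ln2-\frac16-\frac{7\beta_1}{9k}>0.938\quad\text{for }b\ne11.$$
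Since $\frac43\ln2<0.925$, the constant function $A\equiv\frac{4\ln2}{3k}$ satisfies (4). The function $\pi e^{-A}$ is a multiple of $\pi$, so it is feasible. Thus every CNF in the circuit has measure at most $2^{-4n/(3k)}$. Together they cover measure $\pi(\mathrm{IP}_n=1)=(1-5^{-n})/2\ge\frac25$, which gives the bound.

### The exponent $2/(\sqrt k+\sqrt2)^2$

Let $\varepsilon=\sqrt{2/k}\le1$ and $\rho=\varepsilon/(1+\varepsilon)\le\frac12$. Then $\rho^2=2/(\sqrt k+\sqrt2)^2$. Put
$$\pi(11)=1-\rho,\qquad\pi(10)=\pi(01)=\rho/2,$$
$$t(10,11)=t(01,11)=\varepsilon,\qquad t(11,10)=t(11,01)=0.$$
The distribution $\pi$ is feasible because $\rho\varepsilon/2=(1-\rho)/k$. Also $\deg(11)=2$ and $\deg(10)=\deg(01)=0$.

Take $s_0=1+\varepsilon$ in (3), and set
$$A(11)=-\beta\varepsilon^2,\qquad A(10)=A(01)=c\varepsilon-\beta\varepsilon^2.$$
This satisfies (4). Since $A(10)=A(01)\ge A(11)$, the function $\pi e^{-A}$ is feasible. Proposition 5 gives
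$$\tfrac1n\ln\pi(F)\le\beta\varepsilon^2+f(c\varepsilon),\qquad\text{where } f(u)=\ln(1-\rho+\rho e^{-u}).$$
We have $f(0)=0$ and $f'(0)=-\rho$. For $u\ge0$ we have $f''(u)=q(1-q)$ with $q=-f'(u)\in(0,\rho]$, so $f''(u)\le\rho(1-\rho)$. Therefore
$$\begin{aligned}-\tfrac1n\ln\pi(F)&\ge\rho c\varepsilon-\beta\varepsilon^2-\tfrac12\rho(1-\rho)c^2\varepsilon^2\\&=\rho^2\big(s_0(c-\beta s_0)-\tfrac12c^2\varepsilon\big)\\&=\rho^2\big(\ln(2+\varepsilon)-\tfrac12c^2\varepsilon\big).\end{aligned}$$
By concavity, $\ln(1+\varepsilon/2)\ge\varepsilon\ln\frac32>0.4\,\varepsilon$. On the other hand $\frac12c^2\le\frac12c_1^2<0.4$. Hence $\pi(F)\le2^{-\rho^2n}$.

If $\rho n\ge1$, then $\pi(\mathrm{IP}_n=1)\ge\frac12(1-(1-2\rho)^n)\ge\frac12(1-e^{-2})>\frac14$, and the bound follows. If $\rho n<1$, then $\frac142^{\rho^2n}<1$ and the bound is trivial. $\square$

## 5. Unrestricted circuits: proof of Theorem 2

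We first show that the parity bound $2^{-n/k}$ persists, to first order, under any fixed bias.

**Lemma 6.** Let $\pi$ be a distribution on $\{0,1\}$ with full support. There is a constant $C=C(\pi)$ with the following property. If all solutions of a $k$-CNF on $n$ variables have the same parity, then its solution set $F$ satisfies
$$\pi(F)\le2^{-n/k+Cn/k^2}.$$

*Proof.* Let $R=\max\{\pi(0)/\pi(1),\ \pi(1)/\pi(0)\}$. By taking $C\ge R$ we may assume $k\ge R$. Apply Proposition 5 with $\Gamma=\{0,1\}$, $s_0=1$, and
$$t(b,a)=e^{-R/k}\frac{\pi(a)}{k\pi(b)},\qquad A(b)=\tau(b)\big(c_1-\beta_1\tau(b)\big)-\frac{\beta_1}k.$$
Condition (4) holds. Since $\tau(b)\le R/k\le1$, the first term of $A(b)$ lies in $[0,R/k]$. Hence $|A(0)-A(1)|\le R/k$, and both $\pi$ and $\pi e^{-A}$ are feasible.

Now $\mathbb E_\pi\tau=e^{-R/k}/k$ and $c_1-\beta_1=\ln2$. So $\mathbb E_\pi A=(\ln2)/k+O(k^{-2})$, while $A=O(1/k)$. It follows that $\ln\mathbb E_\pi e^{-A}=-(\ln2)/k+O(k^{-2})$, with constants depending only on $R$. $\square$

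We may assume that $n$ is large. Put $k_0=\sqrt{n/\log3}$, so that
$$3^{k_0}=2^{n/k_0}=2^{\sqrt{n\log3}}.$$

### Lower bound

Let $k=\lfloor k_0\rfloor$. Consider a circuit with $L$ gates for $\mathrm{IP}_n$ or its negation, and discard its tautological clauses. If $L>3^k/6$ we are done, so assume $L\le3^k/6$.

*A random restriction.* Independently for each $i$, choose one of $x_i,y_i$ uniformly at random to be *live*. Rename it $z_i$, and set the other variable to $1$. The circuit now computes the parity of $z$ or its negation.

Delete every clause that is satisfied by a constant. Shorten every other clause to its first $k$ live literals in order of index, keeping all of them if there are at most $k$. Shortening can only remove solutions. The result is therefore an OR of at most $L$ many $k$-CNFs, each accepting inputs of one parity only.

*The loss from shortening.* Draw the $z_i$ independently from the distribution $\pi$ with $\pi(1)=\frac13$. Call a clause *bad* if it is not deleted, has more than $k$ live literals, and has its first $k$ live literals false. We show that each clause is bad with probability at most $3^{-k}$, over the restriction and $z$.

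Fix a clause. Define $X_i=0$ if one of its literals on $x_i,y_i$ is true. Otherwise define $X_i=3$ if it has a live literal on $x_i,y_i$, and $X_i=1$ if it has none. The $X_i$ are independent, and $\mathbb EX_i\le1$ in every case:

| Literals of the clause on $x_i,y_i$ | $\mathbb EX_i$ |
|---|---|
| none | $1$ |
| only $\neg x_i$, or only $\neg y_i$ | $\frac12\cdot1+\frac12\cdot\frac13\cdot3=1$ |
| $\neg x_i$ and $\neg y_i$ | $\frac13\cdot3=1$ |
| at least one positive literal | at most $\frac12\cdot\frac23\cdot3=1$ |

The last row holds because a positive literal is false only when its variable is live and equal to $0$.

The products $X_1\cdots X_j$ thus form a nonnegative supermartingale starting at $1$. If the clause is bad, this supermartingale equals $3^k$ at the index of the $k$-th live literal. By the maximal inequality for nonnegative supermartingales, this has probability at most $3^{-k}$.

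*Conclusion.* With probability at least $1-L3^{-k}\ge\frac56$, no clause is bad. In that event the shortened circuit agrees with the restricted circuit on $z$. Each parity of $z$ has probability at least $\frac13$. So for some restriction, the shortened circuit accepts a set of $\pi$-measure at least $\frac16$. By Lemma 6,
$$L\ge\tfrac16\,2^{n/k-Cn/k^2}=\Omega(2^{n/k_0}),$$
since $k\le k_0$ and $n/k^2=O(1)$.

### Upper bound

Split the pairs into $m=\lceil n/b\rceil$ groups of at most $b$ pairs. The three terms $x_i\wedge y_i$, $\neg x_i$ and $\neg y_i$ cover $\{0,1\}^2$, and each determines $x_iy_i$. Their products give at most $3^b$ terms that cover the assignments to a group, each determining the group's inner product.

The condition that a group has a given inner product is the AND of the negations of the terms that give the other value. Each such negation is a clause. Take one AND gate for each prescription of the $m$ group values with the required parity, and share the clauses among these gates. The circuit has at most $m3^b+2^m$ gates.

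Choose $b=\lceil k_0-\delta\rceil$ with $\delta=\frac14\log_3n$. Then $m=O(\sqrt n)$ and $3^b\le3n^{-1/4}3^{k_0}$. Also $n/b\le(k_0+\delta)\log3+o(1)$. Both terms are therefore $O(n^{1/4}3^{k_0})$. $\square$

## 6. Fan-in two and three: proof of Theorem 3

We pair the blocks at random and place a small CNF on each pair. The next lemma analyses all inputs at once. It replaces the six regions and the coefficient asymptotics of [GKPRT].

**Lemma 7.** Let $K$ be a real symmetric positive semidefinite matrix indexed by a finite set $\Gamma$. Suppose that $K\mu=\mathbf1$ for some probability vector $\mu$. Then there is $\kappa>0$, depending only on $K$, with the following property. For every even $n$ and every $T\in\Gamma^n$ in which each symbol occurs an even number of times,
$$\mathbb E_{\mathcal M}\prod_{\{i,j\}\in \mathcal M}K(T_i,T_j)\ge\kappa,$$
where $\mathcal M$ is a uniformly random perfect matching of $[n]$.

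*Proof.* Let $J$ be the all-ones matrix. For a vector $v$ with coordinate sum $\sigma$,
$$v^{\mathsf T}(K-J)v=(v-\sigma\mu)^{\mathsf T}K(v-\sigma\mu)\ge0.$$
So there is a centred Gaussian vector $Y$ with covariance $K-J$. Let $\gamma$ be an independent standard normal variable. The vector $(\gamma+Y_a)_{a\in\Gamma}$ has covariance $K$.

The number of perfect matchings of $[n]$ is $\mathbb E\gamma^n$. By the Isserlis–Wick formula, the expectation in the lemma therefore equals
$$\mathbb E\prod_i(\gamma+Y_{T_i})\Big/\mathbb E\gamma^n.$$
The product is nonnegative because all multiplicities are even. Average over $Y$ and $-Y$ and apply the AM–GM inequality:
$$\mathbb E\prod_i(\gamma+Y_{T_i})\ge\mathbb E\prod_i|\gamma^2-Y_{T_i}^2|^{1/2}\ge\Pr[\|Y\|_\infty\le1]\cdot\mathbb E(\gamma^2-1)_+^{n/2}.$$
The probability on the right is a positive constant. Finally, using $u+1\le2u$ for $u\ge1$,
$$\mathbb E(\gamma^2-1)_+^{n/2}=\int_0^\infty\frac{u^{n/2}e^{-(u+1)/2}}{\sqrt{2\pi(u+1)}}\,du\ge\frac{\mathbb E[\gamma^n\mathbf 1_{|\gamma|\ge1}]}{\sqrt{2e}}\ge\frac{\Pr[|\gamma|\ge1]}{\sqrt{2e}}\,\mathbb E\gamma^n.\qquad\square$$

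*Reduction.* By appending a fixed block $11$, and if necessary a fixed block $00$, it suffices to compute $\neg\mathrm{IP}_n$ for even $n$.

Suppose that a random $k$-CNF accepts only zeros of $\mathrm{IP}_n$, and accepts each zero with probability at least $q$. Then $\lceil2n/q\rceil$ independent samples cover all zeros with positive probability, since $4^ne^{-2n}<1$. This is the usual covering step, also used in [GGM, GKPRT]. It remains to achieve $q=\Omega(2^{-n/2})$ for $k=3$ and $q=\Omega((5/9)^n)$ for $k=2$.

*Fan-in three.* The equation $x_iy_i=x_jy_j$ is the 3-CNF
$$(x_iy_i\to x_j)\wedge(x_iy_i\to y_j)\wedge(x_jy_j\to x_i)\wedge(x_jy_j\to y_i).$$
Impose it on every pair of a random perfect matching. This forces $\mathrm{IP}_n=0$.

For a zero of $\mathrm{IP}_n$, both symbols occur an even number of times in the string $(x_iy_i)_{i\le n}$. Lemma 7, with $K=2I$ and $\mu=(\frac12,\frac12)$, shows that this zero is accepted with probability at least $\kappa2^{-n/2}$.

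*Fan-in two.* We use the building blocks of [GKPRT]. On each pair $\{i,j\}$ of a random perfect matching, independently impose one of the following 2-CNFs.

| 2-CNF | Probability |
|---|---|
| $x_i=x_j$ and $y_i=y_j$ | $15/36$ |
| $x_i=x_j$, $\ x_i\to y_i$, $\ x_j\to y_j$ | $5/36$ |
| $y_i=y_j$, $\ y_i\to x_i$, $\ y_j\to x_j$ | $5/36$ |
| $\neg(x_i\wedge y_i)$ and $\neg(x_j\wedge y_j)$ | $11/36$ |

Each of them implies $x_iy_i=x_jy_j$. Order the block values as $11,10,01,00$. The probability that a matched pair of blocks is accepted is given by
$$P=\frac1{36}\begin{pmatrix}25&0&0&0\\0&31&11&16\\0&11&31&16\\0&16&16&36\end{pmatrix}.$$
This matrix is symmetric and diagonally dominant, so it is positive semidefinite. For $\mu=\frac19(4,2,2,1)$ we have $P\mu=\frac{25}{81}\mathbf1$. Apply Lemma 7 to $K=\frac{81}{25}P$. Every input in which all four block values occur an even number of times is accepted with probability at least $\kappa(5/9)^n$.

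In an arbitrary zero of $\mathrm{IP}_n$, the value $11$ occurs an even number of times. Changing at most one block $10$ and at most one block $01$ to $00$ makes all four multiplicities even. For every matching, each such change multiplies $\prod P(T_i,T_j)$ by at most $36/11$. So every zero is accepted with probability at least $(11/36)^2\kappa(5/9)^n$. $\square$
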